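\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb F}
\newcommand{\cU}{\mathcal U}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\sloppy

\title[A Gy\'arf\'as--Sumner theorem for matroids]
{A Gy\'arf\'as--Sumner theorem for matroids over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A simple $\GF(q)$-representable matroid with no $s$-element
independent flat and no $M(K_t)$-restriction is shown to have
critical number $O_q(s^{10}t^5)$. The existence of a bound for
$q=2$ and $t=3$ was conjectured by Bonamy, Kardo\v{s}, Kelly, Nelson
and Postle. The proof rests on a structure theorem. Over a prime field,
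it says that a simple matroid with no $s$-element independent flat is
the union of at most $s-1$ flats, each containing a constant fraction
of the projective geometry that it spans.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$s$-claw} of a matroid is an $s$-element set that is both
independent and a flat. Our main result is this:

\begin{theorem}\label{main}
For each prime power $q$ there is a constant $C$ such that, for all
integers $s,t\ge 2$, every simple $\GF(q)$-representable matroid with
no $s$-claw and no $M(K_t)$-restriction has critical number at most
$Cs^{10}t^5$.
\end{theorem}

The case $q=2$ and $t=3$ proves a conjecture of Bonamy, Kardo\v{s},
Kelly, Nelson and Postle [\ref{bkknp}, Conjecture 1.6], with a
polynomial bound.

\begin{corollary}\label{trianglefree}
Every simple triangle-free binary matroid with no $s$-claw has
critical number $O(s^{10})$.
\end{corollary}

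To our knowledge, the conjecture was previously known only for
$s\le 4$; see [\ref{bkknp}] and [\ref{nn4}]. Nelson and Nomoto
[\ref{nn1}] also bounded the critical number of a triangle-free binary
matroid that meets no rank-$k$ flat of the ambient projective geometry
in exactly one point. Their hypothesis excludes $(k+1)$-claws: if
$\{e_0,\dotsc,e_k\}$ is a claw, then $e_1$ is the only element of the
matroid in the span of $e_1,e_0+e_2,\dotsc,e_0+e_k$.

Here the \emph{critical number} of a restriction $M$ of $\PG(n-1,q)$
is the least corank of a flat of $\PG(n-1,q)$ that avoids $E(M)$. It
was introduced by Crapo and Rota [\ref{cr}], and depends only on $M$
and $q$. For a graph $G$, the critical number of $M(G)$ is
$\lceil \log_q\chi(G)\rceil$. Theorem~\ref{main} is thus a counterpart
of the following conjecture of Gy\'arf\'as [\ref{gyarfas}] and Sumner
[\ref{sumner}].

\begin{conjecture}\label{gs}
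For each forest $T$ and integer $t$, the graphs with no induced copy
of $T$ and no $K_t$-subgraph have bounded chromatic number.
\end{conjecture}

The relationship is only an analogy. Every matching of a simple graph
is a claw of its cycle matroid, and we obtain nothing new about
Conjecture~\ref{gs}.

The excluded objects in Theorem~\ref{main} are the appropriate ones.
One cannot replace $M(K_t)$ by a projective geometry, since binary
matroids with no $3$-claw and no Fano restriction can have arbitrarily
large critical number [\ref{bkknp}]. Nor can one replace the claw by a
matroid that contains a circuit, since there are graphs with
arbitrarily large girth and chromatic number [\ref{erdos}]. Call a
class of $\GF(q)$-representable matroids \emph{$\chi$-bounded} if, for
each $t$, its members with no $M(K_t)$-restriction have bounded
critical number. We then have an exact characterisation.

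\begin{corollary}\label{characterisation}
Let $N$ be a simple $\GF(q)$-representable matroid. The class of simple
$\GF(q)$-representable matroids with no flat isomorphic to $N$ is
$\chi$-bounded if and only if $N$ has no circuit.
\end{corollary}

We have not tried to optimise the exponents, but the bound must be at
least linear in $t$ and, for $q=2$, in $s$. The geometry $\PG(t-2,q)$
has no $2$-claw and no $M(K_t)$-restriction, and has critical number
$t-1$. The vectors of weight greater than $\frac23(s-1)$ in
$\GF(2)^{s-1}$ form a triangle-free matroid with no $s$-claw. Its
critical number is at least $\frac13(s-1)$, because a subspace of
codimension $c$ contains a vector with at most $c$ zero entries.

The main step in our proof is to show that a matroid with no large
claw is made of a few dense pieces. Over prime fields the statement is
as follows; Theorem~\ref{structure} gives a more precise version for
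all finite fields.

\begin{theorem}\label{flats}
For each prime $p$ there is a constant $C$ such that, for each integer
$s\ge 2$, the ground set of every nonempty simple
$\GF(p)$-representable matroid with no $s$-claw is the union of at
most $s-1$ flats $F$, each satisfying $|F|\ge p^{\,r(F)-Cs^4}$.
\end{theorem}

The direct sum of $s-1$ large projective geometries shows that the
number $s-1$ is best possible. Nelson and Norin [\ref{nnorin}] proved
that such sums of binary geometries are the smallest simple matroids
of given rank with no $s$-claw. Geelen and Kroeker [\ref{gk}] and
Geelen, Kroeker and Nelson [\ref{gkn}] proved that a simple
$\GF(q)$-representable matroid of huge rank with no $s$-claw has a
large flat that is an affine or projective geometry over a subfield.
Their theorems locate one highly structured flat, whereas
Theorem~\ref{flats} accounts for every element.

The critical number of dense binary matroids was studied by Geelen and
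Nelson [\ref{gnodd}], who bounded it when an odd circuit of size at
least five is excluded. They conjectured the same for triangles, and
then found counterexamples [\ref{gntri}]. So a single application of
Theorem~\ref{flats} does not give even Corollary~\ref{trianglefree}.
Instead we use the fact that having no $s$-claw, unlike being dense,
is inherited by flats. We alternate the structure theorem with the
density increment of Kelley and Meka [\ref{km}]. After each increment,
the structure theorem supplies new dense pieces in which to continue.

The structure theorem itself uses the Balog--Szemer\'edi--Gowers
theorem and the polynomial Freiman--Ruzsa theorem. The idea of
applying theorems of this kind to Sylvester--Gallai configurations
over prime fields (our case $s=2$) appears in work of Bhattacharyya,
Dvir, Saraf and Shpilka [\ref{bdss}]. The results that we import are
stated in Section~\ref{tools}.

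\section{Additive combinatorics}\label{tools}

For matroid terminology see [\ref{oxley}]. We fix $\bF=\GF(q)$, where
$q=p^e$ with $p$ prime, and write $\bF^*=\bF\setminus\{0\}$. Constants
implied by the notation $O(\cdot)$ depend only on $q$.

Let $V$ be a finite-dimensional vector space over $\bF$. A
\emph{subspace} of $V$ is always an $\bF$-subspace, while a
\emph{subgroup} is an additive subgroup, that is, a $\GF(p)$-subspace.
The two notions agree when $q$ is prime. All dimensions are taken over
$\GF(p)$, so $\dim U=\log_p|U|$. We write $\bF^*U$ for the union of
the subgroups $\lambda U$ with $\lambda\in\bF^*$.

A \emph{cone} is a set $X\subseteq V\setminus\{0\}$ with $\lambda X=X$
for all $\lambda\in\bF^*$. It represents a simple matroid $M(X)$, with
one element for each class of parallel vectors, and every simple
$\bF$-representable matroid arises in this way. The flats of $M(X)$
correspond to the sets $X\cap H$, where $H$ is a subspace. Thus, if
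$M(X)$ has no $s$-claw, then neither does $M(X\cap H)$. If
$X\cap H=\varnothing$, then $M(X)$ has critical number at most
$\dim V-\dim H$.

Our first tool finds a subgroup near any set with many additive
relations.

\begin{theorem}\label{freiman}
Let $Y$ be a nonempty subset of a subgroup $G$ of $V$, and let
$K\ge 2$. If the equation $y_1-y_2=y_3-y_4$ has at least $|Y|^3/K$
solutions in $Y$, then $G$ has a subgroup $U$ with $|U|\le p|Y|$ and
$|Y\cap U|\ge K^{-O(1)}|Y|$.
\end{theorem}

This is a combination of two known theorems. The
Balog--Szemer\'edi--Gowers theorem [\ref{tv}, Section 2.5] gives
$Y'\subseteq Y$ with $|Y'|\ge K^{-O(1)}|Y|$ and
$|Y'+Y'|\le K^{O(1)}|Y'|$. By the theorem of Gowers, Green, Manners
and Tao ([\ref{ggmt1}] for $p=2$ and [\ref{ggmt2}] in general), such a
set $Y'$ is covered by $K^{O(1)}$ cosets of a subgroup of $G$ of size
at most $|Y'|$. We take $U$ to be generated by the coset containing
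the most elements of $Y'$.

Our second tool is due to Kelley and Meka [\ref{km}].

\begin{theorem}\label{increment}
There is a constant $c\in(0,1]$, depending at most on $p$, with the
following property. Let $A$ and $Y$ be subsets of a subgroup $G$ of
$V$ with $|A|\ge\beta|G|$ and $|Y|\ge\gamma|G|$, where
$\beta,\gamma>0$. Then either
\begin{enumerate}[(i)]
\item at least $\frac12\gamma|A|^2$ pairs $(a,a')\in A^2$ satisfy
$a'-a\in Y$, or
\item there are a subgroup $G'$ of $G$ and an element $u\in G$ such
that $|A\cap(u+G')|\ge(1+c)\beta|G'|$ and
\[\dim G-\dim G'=O\left(\log^4(2/\beta)\log^4(2/\gamma)\right).\]
\end{enumerate}
\end{theorem}

This formulation follows Steps 1--5 in the exposition of Bloom and
Sisask [\ref{bs}, Sections 1 and 3]. They write $a+a'$ in (i), which
is the same thing when $p=2$. For odd $p$ the sign is immaterial, for
the following reason. The failure of (i) is used only in Step 1, to
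show that the function $f(x)=|G|\,|A\cap(A+x)|/|A|^2$ satisfies
$\|f-1\|_m\ge\frac14$ for some $m=O(\log(2/\gamma))$, where the norm
is taken with respect to the uniform probability measure on $G$. If
our version of (i) fails, then $f$ has average less than $\frac12$ on
$Y$. H\"older's inequality then gives
$\|f-1\|_m\ge\frac12\gamma^{1/m}\ge\frac14$ for every
$m\ge\log_2(2/\gamma)$.

Lastly, we need a weak form of the theorem of Nelson and Norin
[\ref{nnorin}] mentioned in the introduction.

\begin{theorem}\label{size}
For $s\ge 2$, a simple rank-$r$ matroid with no $s$-claw has at least
$2^{r/(s-1)}-1$ elements.
\end{theorem}

\section{Dense subgroups}

In this section we prove the structure theorem. It is stated for
subgroups because, when $q$ is not prime, a projective geometry over a
subfield has no $2$-claw but is sparse in the subspace that it spans.

\begin{theorem}\label{structure}
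For each integer $s\ge2$ there is a positive integer $d=O(s)$ such
that the following holds. If $X$ is a nonempty cone in $V$ and $M(X)$
has no $s$-claw, then there are a subspace $W$ and subgroups
$U_1,\dotsc,U_m$ of $V$, with $1\le m\le s-1$, such that
\begin{enumerate}[(i)]
\item $|X\cap U_i|\ge p^{-d}|U_i|$ for each $i$,
\item $\dim W=O(s^4)$, and
\item $X\subseteq \bF^*(U_1+W)\cup\dotsb\cup\bF^*(U_m+W)$.
\end{enumerate}
\end{theorem}

The idea is that, among any $s$ dense subgroups that are far apart,
some two or more can be merged into a larger subgroup. Merging loses
density, and Theorem~\ref{freiman} is used to restore it.

Fix $s$ and $X$ as in the theorem, and let $\eta=\frac12q^{-s}$. The
\emph{density} of a subgroup $U$ is $\delta(U)=|X\cap U|/|U|$. We call
$(\lambda_1,\dotsc,\lambda_s)\in\bF^s$ \emph{proper} if it has at
least two nonzero entries, one of which is equal to $1$.

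\begin{lemma}\label{merge}
Let $U_1,\dotsc,U_s$ be subgroups that meet $X$, with
$|X\cap U_j|\ge qs^2$ for each $j\ge2$. Choose $x_j\in X\cap U_j$
uniformly and independently at random. Then there is a proper
$(\lambda_1,\dotsc,\lambda_s)$ such that
\[\Pr[\lambda_1x_1+\dotsb+\lambda_sx_s\in X]\ge\eta.\]
Moreover, if $U=\lambda_1U_1+\dotsb+\lambda_sU_s$, and $J$ is any set
of indices for which $U=\sum_{j\in J}\lambda_jU_j$, then
\[\delta(U)\ge\eta\prod_{j\in J}\delta(U_j).\]
\end{lemma}

\begin{proof}
The probability that two of the $x_j$ are parallel is at most
$\binom s2(q-1)/(qs^2)\le\frac12$. Suppose that no two are parallel.
If they are linearly independent then, as they do not form a claw,
their span contains a vector of $X$ that is parallel to none of them.
If they are dependent, then a minimal dependent subset has at least
three members, and expresses one of the $x_j$ in terms of at least two
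others. In either case some linear combination with at least two
nonzero coefficients lies in $X$. Since $X$ is a cone, we can rescale
the coefficients to be proper. There are at most $q^s$ choices of
coefficients, which gives the first assertion.

For the second, choose $u_j$ uniformly from $U_j$ when $j\in J$, and
uniformly from $X\cap U_j$ when $j\notin J$, all independently. The sum
$\sum_{j\in J}\lambda_ju_j$ is uniform on $U$, and hence so is
$u=\sum_{j=1}^s\lambda_ju_j$. With probability
$\prod_{j\in J}\delta(U_j)$ every $u_j$ lies in $X$, and, conditioned
on this event, the $u_j$ have the same joint distribution as the
$x_j$. Therefore
$\delta(U)=\Pr[u\in X]\ge\eta\prod_{j\in J}\delta(U_j)$.
\end{proof}

Say that a subgroup $U$ is \emph{closed} if it meets $X$, and either
$|X\cap U|<qs^2$ or there is a proper $(\lambda_1,\dotsc,\lambda_s)$
such that
\[\Pr[\lambda_1x_1+\dotsb+\lambda_sx_s\in X\cap U]\ge\eta,\]
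where $x_1,\dotsc,x_s$ are independent and uniform in $X\cap U$. By
Lemma~\ref{merge}, every subspace that meets $X$ is closed.

\begin{lemma}\label{closed}
There is a positive integer $d=O(s)$, depending only on $q$ and $s$,
such that every closed subgroup $U$ has a subgroup $U'$ with
$\delta(U')\ge p^{-d}$ and $|U'|\ge p^{-d}|X\cap U|$.
\end{lemma}

\begin{proof}
Let $Y=X\cap U$. If $|Y|<qs^2$, then the subgroup generated by one
element of $Y$ has the required properties, provided that
$p^d\ge qs^2$.

Otherwise, in the definition of a closed subgroup, choose two
variables with nonzero coefficients $\lambda$ and $\mu$, and fix the
others. By averaging there is $a\in V$ such that
$\lambda x+\mu y\in Y-a$ for at least $\eta|Y|^2$ pairs $(x,y)\in Y^2$.
By the Cauchy--Schwarz inequality, the equation
$\lambda x+\mu y=\lambda x'+\mu y'$ has at least $\eta^2|Y|^3$
solutions in $Y$. Let $\rho(v)$ be the number of pairs in $Y^2$ with
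difference $v$. Using Cauchy--Schwarz again,
\[\eta^2|Y|^3\le\sum_{v\in V}\rho(\lambda^{-1}v)\rho(\mu^{-1}v)
\le\sum_{v\in V}\rho(v)^2.\]
The last sum counts the solutions of $y_1-y_2=y_3-y_4$ in $Y$. So
Theorem~\ref{freiman}, with $K=\eta^{-2}=p^{O(s)}$, gives a subgroup
$U'$ of $U$ with $|U'|\le p|Y|$ and $|X\cap U'|\ge p^{-O(s)}|Y|$. Both
conclusions follow.
\end{proof}

We fix this value of $d$, and call a subgroup \emph{dense} if its
density is at least $p^{-d}$. For subgroups $U$ and $U'$, let
\[\Delta(U,U')=\min_{\lambda\in\bF^*}
\left(\dim U-\dim(U\cap\lambda U')\right).\]
This measures how far $U$ is from lying in a multiple of $U'$. It is
unchanged when either argument is multiplied by a nonzero scalar, and
it does not increase when $U$ is replaced by a subgroup of $U$. We
also have
\begin{align}
\dim U'&\ge\dim U-\Delta(U,U'),\label{small}\\
\dim(U+U')&\ge\dim U'+\Delta(U,U'),\label{large}\\
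\Delta(U,U'')&\le\Delta(U,U')+\Delta(U',U'').\label{triangle}
\end{align}
The first two are immediate. For the third, if $U\cap\lambda U'$ has
codimension $a$ in $U$ and $U'\cap\mu U''$ has codimension $b$ in
$U'$, then $U\cap\lambda U'\cap\lambda\mu U''$ has codimension at most
$a+b$ in $U$.

The next lemma restores lost density. It is essential that $d$ does
not depend on $k$.

\begin{lemma}\label{restore}
If $U$ is a subgroup with $\delta(U)\ge p^{-k}$, then there is a dense
subgroup $U'$ with $\Delta(U,U')=O(k+s)$.
\end{lemma}

\begin{proof}
We first enlarge $U$ to a closed subgroup; this is unnecessary when
$q$ is prime. For an additive subgroup $\Lambda$ of $\bF$, let
$U_\Lambda=\sum_{\lambda\in\Lambda}\lambda U$. Note that
$U_{\Lambda+\Lambda'}=U_\Lambda+U_{\Lambda'}$ and
$U_{\lambda\Lambda}=\lambda U_\Lambda$. Begin with $\Lambda=\GF(p)$,
so that $U_\Lambda=U$.

Suppose that $U_\Lambda$ is not closed. Since it meets $X$, we have
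$|X\cap U_\Lambda|\ge qs^2$. Let $(\lambda_1,\dotsc,\lambda_s)$ be
given by Lemma~\ref{merge}, applied to $s$ copies of $U_\Lambda$, and
let $\Lambda'=\sum_j\lambda_j\Lambda$. Then
$U_{\Lambda'}=\sum_j\lambda_jU_\Lambda$. We have
$\Lambda\subseteq\Lambda'$ because some $\lambda_j$ equals $1$, and
$\Lambda\ne\Lambda'$ because $U_\Lambda$ is not closed. Since
$\Lambda'$ has dimension at most $e$, it is the sum of at most $e$ of
the groups $\lambda_j\Lambda$. The second part of Lemma~\ref{merge}
therefore gives
\[\delta(U_{\Lambda'})\ge\eta\,\delta(U_\Lambda)^e.\]
Replace $\Lambda$ by $\Lambda'$ and repeat.

After fewer than $e$ replacements we reach a closed subgroup
$U_\Lambda\supseteq U$ with $\delta(U_\Lambda)\ge p^{-O(k+s)}$. By
Lemma~\ref{closed}, it has a dense subgroup $U'$ with
$|U'|\ge p^{-d}\delta(U_\Lambda)|U_\Lambda|$. Hence
$\Delta(U,U')\le\dim U_\Lambda-\dim U'=O(k+s)$.
\end{proof}

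\begin{proof}[Proof of Theorem~\ref{structure}]
By Lemma~\ref{restore} there is a positive integer $L=O(s^2)$ such
that every subgroup $U$ with $\delta(U)\ge\eta p^{-sd}$ satisfies
$\Delta(U,U')\le L$ for some dense subgroup $U'$. We may also assume
that $p^{L-d}\ge qs^2$.

Choose subgroups $U_1,U_2,\dotsc$ in turn, for as long as possible, by
letting $U_j$ be a dense subgroup of maximum dimension subject to
\begin{equation}\label{far}
\Delta(U_j,U_i)\ge jL\quad\text{for all } i<j.
\end{equation}
Each element of $X$ generates a dense subgroup, so $U_1$ exists.

\begin{claim}
The process stops after $m$ subgroups have been chosen, for some
$m\le s-1$.
\end{claim}

\begin{proof}[Proof of claim:]
Suppose that $U_1,\dotsc,U_s$ have been chosen. For $j\ge2$ we have
$\dim U_j\ge\Delta(U_j,U_1)\ge L$, so $|X\cap U_j|\ge qs^2$. By
Lemma~\ref{merge} there is a proper $(\lambda_1,\dotsc,\lambda_s)$ such
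that $U=\sum_i\lambda_iU_i$ has density at least $\eta p^{-sd}$. Let
$U'$ be a dense subgroup with $\Delta(U,U')\le L$, and let $j<k$ be
indices with $\lambda_j,\lambda_k\ne0$. We show that $U'$ contradicts
the choice of $U_j$.

Since $\lambda_kU_k\subseteq U$, we have $\Delta(U_k,U')\le L$. So, by
\eqref{triangle}, each $i<j$ satisfies
\[\Delta(U',U_i)\ge\Delta(U_k,U_i)-\Delta(U_k,U')\ge kL-L\ge jL.\]
Thus $U'$ was available when $U_j$ was chosen. However, \eqref{small}
and \eqref{large} give
\begin{align*}
\dim U'&\ge\dim(\lambda_kU_k+\lambda_jU_j)-L\\
&\ge\dim U_j+\Delta(U_k,U_j)-L>\dim U_j,
\end{align*}
a contradiction.
\end{proof}

Now let $W$ be maximal among the subspaces that are spanned by a
subset of $X$ and satisfy $W\cap U_i=\{0\}$ for all $i\le m$. If
$x\in X\setminus W$ then, by maximality, some $U_i$ contains a nonzero
vector $w+\lambda x$ with $w\in W$ and $\lambda\in\bF$. Necessarily
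$\lambda\ne0$, so $x\in\bF^*(U_i+W)$. This proves (iii), and (i) holds
by construction.

\begin{claim}
$\dim W=O(s^4)$.
\end{claim}

\begin{proof}[Proof of claim:]
We may assume that $W\ne\{0\}$, so $W$ is closed. By
Lemma~\ref{closed}, it has a dense subgroup $U$ with
$|U|\ge p^{-d}|X\cap W|$. Since $W$ is a subspace, it meets every
$\lambda U_i$ trivially, and so $\Delta(U,U_i)=\dim U$ for all $i$. As
$U$ could not be chosen as $U_{m+1}$, we have $\dim U<(m+1)L\le sL$.
Hence $|X\cap W|<p^{sL+d}$. The matroid $M(X\cap W)$ has rank
$(\dim W)/e$ and has no $s$-claw, so Theorem~\ref{size} gives
$\dim W=O(s(sL+d))=O(s^4)$.
\end{proof}

This establishes (ii) and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flats}]
Write the matroid as $M(X)$ and apply Theorem~\ref{structure} with
$q=p$. Each $U_i+W$ is now a subspace. The corresponding flats $F_i$
cover the ground set, and
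\[|F_i|\ge\frac{|X\cap U_i|}{p-1}\ge p^{\dim U_i-d-1}
\ge p^{\,r(F_i)-\dim W-d-1}.\qedhere\]
\end{proof}

\section{The Main Result}

Let $s,t\ge2$, and let $X$ be a cone in $V$ such that $M(X)$ has no
$s$-claw and no $M(K_t)$-restriction. Let $c$ and $d$ be given by
Theorems~\ref{increment} and~\ref{structure}, and let
\[\gamma=\frac{p^{-d}}{qs},\]
so that $\log(2/\gamma)=O(s)$.

A \emph{clique} is a set $K\subseteq V$, possibly empty, that is
affinely independent over $\bF$ and satisfies $y-y'\in X$ for all
distinct $y,y'\in K$. These differences represent the cycle matroid of
the complete graph on $K$, so every clique has fewer than $t$
elements. Let
\[N(K)=\{v\in V: v-y\in X\text{ for all }y\in K\};\]
in particular $N(\varnothing)=V$. We define the \emph{weight} of a
subgroup $U$ to be
\[w(U)=\max_{K,\,v}\ \left(\frac8\gamma\right)^{|K|}
\frac{|N(K)\cap(v+U)|}{|U|},\]
where $K$ ranges over all cliques and $v$ over $V$. It has the
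following properties.
\begin{enumerate}[(a)]
\item $1\le w(U)\le(8/\gamma)^t$. The lower bound comes from the empty
clique.
\item $w(\lambda U)=w(U)$ for each $\lambda\in\bF^*$, since $X$ is a
cone.
\item $w(U')\ge w(U)$ for each subgroup $U'$ of $U$, since every coset
of $U$ is partitioned by cosets of $U'$.
\end{enumerate}

Property (c) holds however small $U'$ is. This is what lets us move to
new dense subgroups without losing the progress already made. The next
lemma supplies the progress.

\begin{lemma}\label{step}
If $U$ is a subgroup with $|X\cap U|\ge\gamma|U|$, then $U$ has a
subgroup $U'$ with $\dim U-\dim U'=O(s^8t^4)$ such that either
$U'=\{0\}$ or $w(U')\ge(1+c)w(U)$.
\end{lemma}

\begin{proof}
Let $K$ and $v$ attain the maximum in the definition of $w(U)$. Let
$A=(N(K)-v)\cap U$ and $\beta=|A|/|U|$. Since $w(U)\ge1$, we have
$\beta\ge(\gamma/8)^t$, so $\log(2/\beta)=O(st)$. Apply
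Theorem~\ref{increment} with $G=U$ and $Y=X\cap U$. In outcome (ii),
the subgroup $U'=G'$ has codimension $O(s^8t^4)$ in $U$, and the
clique $K$ shows that $w(U')\ge(1+c)w(U)$. We may therefore assume
that outcome (i) holds.

Call $a\in A$ \emph{popular} if $a'-a\in X$ for at least
$\frac14\gamma|A|$ elements $a'\in A$. The other elements of $A$
account for at most $\frac14\gamma|A|^2$ of the pairs in (i), so at
least $\frac14\gamma|A|$ elements are popular.

Suppose that $a$ is popular and that $v+a$ is not in the affine span
of $K$. Then $K'=K\cup\{v+a\}$ is a clique, and $N(K')$ contains at
least $\frac14\gamma|A|$ elements of $v+U$. This gives
\[w(U)\ge\left(\frac8\gamma\right)^{|K|+1}\frac{\gamma\beta}{4}=2w(U),\]
which is impossible. So $v+a$ lies in the affine span of $K$ for every
popular $a$, and hence $\frac14\gamma\beta|U|\le q^t$. It follows that
$\dim U=O(st)$, and we may take $U'=\{0\}$.
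\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write the matroid as $M(X)$, with $X$ as above. For an integer
$i\ge0$, call a subspace $H$ \emph{$i$-good} if there is a collection
$\cU$ of at most $s-1$ subgroups of $V$, each of weight at least
$(1+c)^i$, such that
\[X\cap H\subseteq\bigcup_{U\in\cU}\bF^*U.\]
The collection $\{V\}$ shows that $V$ is $0$-good.

\begin{claim}
Every $i$-good subspace $H$ contains an $(i+1)$-good subspace $H'$
with $\dim H-\dim H'=O(s^9t^4)$.
\end{claim}

\begin{proof}[Proof of claim:]
If $X\cap H=\varnothing$, take $H'=H$. Otherwise let $\cU$ be a
collection showing that $H$ is $i$-good, and apply
Theorem~\ref{structure} to the cone $X\cap H$ in the space $H$. This
gives a subspace $W$ and subgroups $U_1,\dotsc,U_m$ of $H$.

Fix $j\le m$. The set $X\cap U_j$ has at least $p^{-d}|U_j|$ elements,
and is covered by the fewer than $qs$ subgroups $\lambda U$ with
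$\lambda\in\bF^*$ and $U\in\cU$. So, for one of these, the subgroup
$U_j'=U_j\cap\lambda U$ satisfies $|X\cap U_j'|\ge\gamma|U_j|$. In
particular,
\[|X\cap U_j'|\ge\gamma|U_j'|\quad\text{and}\quad
\dim U_j-\dim U_j'\le\log_p(1/\gamma)=O(s).\]
By (b) and (c) we have $w(U_j')\ge w(U)\ge(1+c)^i$. Lemma~\ref{step}
now gives a subgroup $U_j''$ of $U_j'$, of codimension $O(s^8t^4)$,
such that either $U_j''=\{0\}$ or $w(U_j'')\ge(1+c)^{i+1}$.

Since $\dim W=O(s^4)$, the codimension of $U_j''$ in $U_j+W$ is also
$O(s^8t^4)$. Adding to $U_j''$ a $\GF(p)$-linear complement of $U_j+W$
in $H$, we obtain a subgroup $T_j$ of $H$ with
\[T_j\cap(U_j+W)=U_j''\quad\text{and}\quad
\dim H-\dim T_j=O(s^8t^4).\]

Let $H'$ be the intersection of the subgroups $\lambda T_j$, over all
$j\le m$ and $\lambda\in\bF^*$. Then $H'$ is a subspace, and
$\dim H-\dim H'=O(s^9t^4)$. Let $x\in X\cap H'$. By
Theorem~\ref{structure}(iii) we have $\lambda x\in U_j+W$ for some $j$
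and some $\lambda\in\bF^*$. Also $\lambda x\in H'\subseteq T_j$, so
$\lambda x$ is a nonzero element of $U_j''$. Thus the nonzero
subgroups among $U_1'',\dotsc,U_m''$ show that $H'$ is $(i+1)$-good.
\end{proof}

Let $i$ be the least integer with $(1+c)^i>(8/\gamma)^t$, so that
$i=O(st)$. Applying the claim $i$ times gives an $i$-good subspace $H$
with $\dim V-\dim H=O(s^{10}t^5)$. By (a), no subgroup has weight as
large as $(1+c)^i$, so the corresponding collection $\cU$ is empty.
Therefore $X\cap H=\varnothing$, and $M(X)$ has critical number
$O(s^{10}t^5)$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bdss}
A. Bhattacharyya, Z. Dvir, S. Saraf, A. Shpilka,
Tight lower bounds for linear 2-query LCCs over finite fields,
Combinatorica 36 (2016), 1--36.

\item\label{bs}
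T. F. Bloom, O. Sisask,
The Kelley--Meka bounds for sets free of three-term arithmetic
progressions,
Essential Number Theory 2 (2023), 15--44; arXiv:2302.07211.

\item\label{bkknp}
M. Bonamy, F. Kardo\v{s}, T. Kelly, P. Nelson, L. Postle,
The structure of binary matroids with no induced claw or Fano plane
restriction,
Advances in Combinatorics (2019); arXiv:1806.04188.

\item\label{cr}
H. H. Crapo, G.-C. Rota,
On the Foundations of Combinatorial Theory: Combinatorial Geometries,
M.I.T. Press, Cambridge, Mass. (1970).

\item\label{erdos}
P. Erd\H os,
Graph theory and probability,
Canad. J. Math. 11 (1959), 34--38.

\item\label{gk}
J. Geelen, M. E. Kroeker,
Unavoidable flats in matroids representable over prime fields,
Combinatorica 44 (2024), 1169--1176.

\item\label{gkn}
J. Geelen, M. E. Kroeker, P. Nelson,
Unavoidable flats in $\GF(q)$-representable matroids,
arXiv:2610.22135.

\item\label{gnodd}
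J. Geelen, P. Nelson,
Odd circuits in dense binary matroids,
Combinatorica 37 (2017), 41--47; arXiv:1403.1617.

\item\label{gntri}
J. Geelen, P. Nelson,
The critical number of dense triangle-free binary matroids,
J. Combin. Theory Ser. B 116 (2016), 238--249; arXiv:1406.2588.

\item\label{ggmt1}
W. T. Gowers, B. Green, F. Manners, T. Tao,
On a conjecture of Marton,
Ann. of Math. 201 (2025), 515--549.

\item\label{ggmt2}
W. T. Gowers, B. Green, F. Manners, T. Tao,
Marton's conjecture in abelian groups with bounded torsion,
arXiv:2404.02244.

\item\label{gyarfas}
A. Gy\'arf\'as,
On Ramsey covering-numbers,
in: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10,
North-Holland, Amsterdam (1975), 801--816.

\item\label{km}
Z. Kelley, R. Meka,
Strong bounds for 3-progressions,
Proc. 64th IEEE Symposium on Foundations of Computer Science (2023),
933--973.

\item\label{nn4}
P. Nelson, K. Nomoto,
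The structure of $I_4$-free and triangle-free binary matroids,
SIAM J. Discrete Math. 36 (2022).

\item\label{nn1}
P. Nelson, K. Nomoto,
The critical number of $I_{1,t}$-free triangle-free binary matroids,
arXiv:2011.06625.

\item\label{nnorin}
P. Nelson, S. Norin,
The smallest matroids with no large independent flat,
Electron. J. Combin. 28 (2021); arXiv:1909.02045.

\item\label{oxley}
J. G. Oxley,
Matroid Theory, second edition,
Oxford University Press, Oxford (2011).

\item\label{sumner}
D. P. Sumner,
Subtrees of a graph and the chromatic number,
in: The Theory and Applications of Graphs, Wiley, New York (1981),
557--576.

\item\label{tv}
T. Tao, V. H. Vu,
Additive Combinatorics,
Cambridge University Press, Cambridge (2006).

\end{list}
\end{document}
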